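\documentclass[reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{summary}{Summary}[section]

\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\An}{\mathsf{An}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\PrL}{\mathsf{Pr}^{\mathrm L}_{\mathrm{st}}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\BF}{\mathrm{BF}}
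\newcommand{\PT}{\mathrm{PT}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{cok}

\title{On the genuine equivariant Bauer--Furuta construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact Lie group $G$, we construct a six-functor formalism of genuine $G$-equivariant sheaves of spectra. The shriek functors exist along all locally proper maps, and the spaces need not be locally compact. We prove that the dualizing sheaf of an equivariant $C^1$ Fredholm map of Banach bundles is the Thom sheaf of its equivariant families index, and that the proper pushforward recovers the equivariant Bauer--Furuta invariant of families. Maegawa obtained this comparison for the trivial group over a point. The main step is that geometric fixed points commute with every proper pushforward.
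\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a closed riemannian spin$^c$ $4$-manifold. After gauge fixing, its Seiberg--Witten equations define a proper map
\[ f=l+c\colon L\longrightarrow Y \]
of Hilbert bundles over the Picard torus $S$, where $l$ is linear Fredholm and $c$ is compact. This map is equivariant for $G=U(1)$, and for $G=\mathrm{Pin}(2)$ in the spin case. Furuta~\cite{Fur} and Bauer--Furuta~\cite{BF} extract a stable homotopy class from it. One chooses a large invariant subbundle $W\subset Y$ of finite rank with projection $P$, puts $V=l^{-1}(W)$, and restricts $Pf$ to a large disk bundle in $V$. The resulting map $g$ has no zeros on the boundary, so the Pontrjagin--Thom collapse gives a map
\begin{equation}\label{eq:classical}
\PT(g)\colon \Th(V)\longrightarrow\Th(W)
\end{equation}
of genuine $G$-spectra over $S$. Furuta's $\frac{10}{8}$-inequality depends on the equivariance of this map and on its behavior on fixed points. The construction extends to families of $4$-manifolds~\cite{Szy,BK}. Over a noncompact base a suitable $W$ need not exist, and one works over compact pieces, as in~\cite{KPT}.

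Maegawa~\cite{Mae} gave a definition that involves no choice of $W$. He showed that $C^1$ Fredholm maps are locally proper, so that $f^!$ is defined on sheaves of spectra, and he defined $\BF_f$ by pushing the counit $f_*f^!(\unit)\to\unit$ forward to $S$. His comparison theorem~\cite[Theorem 2.3.1]{Mae} identifies $\BF_f$ with its finite-dimensional approximation when \emph{the group is trivial and the base is a point}. For nontrivial groups, he proposed categories of genuine sheaves and a definition of $\BF_f$~\cite[\S3]{Mae}. He left open the existence of a genuine six-functor formalism, and did not compute $f^!(\unit)$ or compare $\BF_f$ with \eqref{eq:classical} in that setting. We settle these three points for all compact Lie groups.

\begin{summary}
Let $G$ be a compact Lie group. A $G$-space means a Hausdorff space with a $G$-action admitting slices. Slices always exist if the space is completely regular or if $G$ is finite.
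\begin{enumerate}
\item There is a six-functor formalism $\SH^G$ on $G$-spaces, with $f_!\dashv f^!$ for all locally proper $f$. It sends $G/K$ to genuine $K$-spectra, and for $G=1$ it is the formalism of sheaves of spectra. The geometric fixed point functors $\Phi^H\colon\SH^G(X)\to\Sh(X^H)$ are jointly conservative and commute with $\otimes$, $f^*$ and $f_!$ (Theorem~\ref{thm:6ff}). Atiyah duality holds for $G$-manifolds (Corollary~\ref{cor:atiyah}).
\item Let $f$ be an equivariant $C^1$ Fredholm map between families of Banach manifolds, with locally linear actions, over any $G$-space $S$. Then $f^!(\unit)$ is invertible, and its formation commutes with each $\Phi^H$ and with basechange in $S$ (Lemma~\ref{lem:C1}, Theorem~\ref{thm:pure}).
\item If such an $f$ maps an open subspace of a Banach $G$-bundle to a Banach $G$-bundle, then $f^!(\unit)\simeq\Th(\ind(df))$ (Theorem~\ref{thm:lin}).
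\item If $f$ is a proper $C^1$ Fredholm map of Banach $G$-bundles, the counit gives a map
\[ \BF_f\colon\Th(\ind(d_0f))\longrightarrow\unit\qquad\text{in }\SH^G(S). \]
It commutes with basechange, and $\Phi^H\BF_f\simeq\BF_{f^H}$ (Theorem~\ref{thm:BF}).
\item If $f=l+c$ admits a finite-dimensional approximation $g$ over $S$, then
\[ \BF_f\otimes\Th(W)\simeq\PT(g) \]
under an explicit identification of the sources (Theorem~\ref{thm:approx}). In particular, $\BF_f$ recovers the equivariant Bauer--Furuta invariant and its family version (Corollary~\ref{cor:classical}).
\end{enumerate}
\end{summary}

Parts (3) and (5) go beyond~\cite{Mae} even for $G=1$. The linearization in~\cite[Corollary 2.1.12]{Mae} assumes that $f$ is defined on the whole bundle and that its differentials differ by compact operators, and families are not covered by the comparison theorem there.

Our categories follow the recipe of~\cite[\S3.2]{Mae}, which goes back to Hoyois~\cite{Hoy} and Cnossen~\cite[Part II]{Cno}. As the site we take the equivariant version of Dold's euclidean neighborhood retracts over a base~\cite{Dol}. Cnossen proves relative Poincar\'e duality for genuine sheaves on finite-dimensional differentiable stacks. The motivic method, axiomatized by Magen~\cite{Mag}, reaches proper maps that are generated by closed immersions and smooth maps satisfying duality. We argue in the opposite order. We first show that $\Phi^H$ commutes with an arbitrary proper pushforward, by the Euler class argument familiar from the localization theorem of~\cite{Seg}. Basechange, localization and duality then follow from their non-equivariant versions. Isomorphisms over a general space are never tested on stalks, so no hypercompleteness is needed.

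Two recent related works are Bredon sheaf cohomology for finite groups~\cite{AMN} and genuine local systems~\cite{KP}; for the latter, geometric fixed points are also shown to be jointly conservative. The acknowledgments of~\cite{Mae} mention ongoing projects of Cnossen and Volpe in connection with genuine six functors. We have not seen that work, and it may overlap with part (1).

We treat compact groups only. Noncompact Lie groups, which are allowed in the definitions of~\cite[\S3]{Mae}, and general stacks are not considered. Genuine spectra are always indexed on a complete universe.

\subsection{Notations}
We write category for $(\infty,1)$-category. Spaces are Hausdorff, and $\Sh(X)$ is the category of sheaves of spectra on $X$, not hypercompleted. A map $f$ is \emph{proper} if it is universally closed. It is \emph{locally proper} if each neighborhood of a point $x$ contains a neighborhood of $x$ that maps properly to some neighborhood of $f(x)$. Throughout, $G$ is a compact Lie group and subgroups are closed. Representations are real and finite-dimensional, except for \emph{Banach representations}, which are Banach spaces with a jointly continuous linear action. The main results that we quote are stated in Appendix~\ref{sec:app}.

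\section{The genuine equivariant Bauer--Furuta map}\label{sec:BF}

\begin{convention}
Spaces are $G$-spaces in the sense of Definition~\ref{dfn:space}, and maps, sections and subspaces are equivariant unless another group is specified. We use the formalism $\SH^G$ of Theorem~\ref{thm:6ff} and the three lemmas of \S\ref{ssec:tools}. Section~\ref{sec:6ff} is independent of the present one.

For $f$ locally proper, put $\omega_f=f^!(\unit)$ and let $\epsilon_f\colon f_!\omega_f\to\unit$ be the counit. An object $E\in\SH^G(X)$ is \emph{lisse} if every $\Phi^HE$ is locally constant.
\end{convention}

\subsection{Purity for Fredholm maps}

\begin{construction}\label{const:gamma}
Fix a base $S$. Let $\Theta$ be one of the following operations on spaces over $S$ and on their sheaves: basechange along a map $S'\to S$, passage to $H$-fixed points, or restriction to a subgroup. By Theorem~\ref{thm:6ff}, each is a morphism of six-functor formalisms. For a locally proper map $f$ over $S$, define
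\[ \gamma_f\colon\Theta\omega_f\longrightarrow\omega_{\Theta f} \]
as the adjoint of $\Theta\epsilon_f\colon(\Theta f)_!\Theta\omega_f\simeq\Theta f_!\omega_f\to\unit$. Since these maps are characterized by their compatibility with counits, they are compatible with successive operations and with restriction to open subspaces of the source. For a basechange, $\gamma_f$ depends only on the cartesian square formed by $f$ and $\Theta f$. For restriction to a subgroup, it is always an isomorphism by Lemma~\ref{lem:local}.

For composable locally proper maps $e$ and $p$, let $\mu\colon\omega_e\otimes e^*\omega_p\to\omega_{pe}$ be adjoint to
\[ p_!e_!(\omega_e\otimes e^*\omega_p)\simeq p_!(e_!\omega_e\otimes\omega_p)\xrightarrow{\epsilon_e}p_!\omega_p\xrightarrow{\epsilon_p}\unit. \]
By the projection formula, $e^!$ commutes with tensoring by invertible objects. Hence $\mu$ is an isomorphism when $\omega_p$ is invertible. We also have
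\begin{equation}\label{eq:mu}
\gamma_{pe}\circ\Theta\mu\simeq\mu\circ\bigl(\gamma_e\otimes(\Theta e)^*\gamma_p\bigr),
\end{equation}
because both sides are adjoint to $\Theta$ of the composite displayed above.
\end{construction}

\begin{definition}
A locally proper map $f$ over $S$ is \emph{pure over $S$} if $\omega_f$ is invertible and lisse, and $\gamma_f$ is an isomorphism for every $\Theta$.
\end{definition}

An invertible locally constant sheaf is locally a shift of $\unit$, so its inverse is locally constant. Thus \eqref{eq:mu} gives the following cancellation property:
\begin{equation}\label{eq:cancel}
\text{if $p$ is pure, then $e$ is pure if and only if $pe$ is pure.}
\end{equation}

\begin{definition}\label{dfn:fred}
A map $f\colon L\to Y$ over $S$ is \emph{topologically Fredholm over $S$} if for every $x\in L$ there are a $G_x$-invariant open neighborhood $U$ of $x$, representations $V,W$ of $G_x$, and a $G_x$-equivariant open embedding over $S$
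\[ h\colon U\times W\longrightarrow Y\times V\qquad\text{with}\qquad\pr_Yh(u,0)=f(u). \]
It is \emph{smooth} if one can always take $W=0$. A smooth map is topologically Fredholm over $Y$ itself.
\end{definition}

Only the stabilizer of $x$ appears in this definition. We therefore need no normal form along an orbit, and no differentiability of the action in the group variable.

A continuous map between open subspaces of Banach bundles over $S$ is \emph{$C^1$} if it is differentiable along the fibers and this differential is norm-continuous on the source. It is \emph{$C^1$ Fredholm} if, in addition, the differential is everywhere Fredholm. The next lemma is the equivariant form of~\cite[Lemma 2.1.6]{Mae}.

\begin{lemma}\label{lem:C1}
Let $f\colon L\to Y$ be a map over $S$. Suppose that for each $x\in L$ there are $G_x$-equivariant charts over $S$ around $x$ and $f(x)$, onto open subspaces of $S\times\mathcal B'$ and $S\times\mathcal B$ for Banach representations $\mathcal B',\mathcal B$ of $G_x$, in which $f$ is $C^1$ Fredholm. Then $f$ is topologically Fredholm over $S$. It is smooth if the differentials are surjective.
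\end{lemma}
\begin{proof}
The operator $d_xf$ is $G_x$-equivariant. Put $V=\ker d_xf$. Averaging over $G_x$ gives an equivariant bounded projection $\rho\colon\mathcal B'\to V$, and an equivariant linear section of $\mathcal B\to\cok d_xf$, whose image we call $W$. The map
\[ h(s,v,w)=(s,\,f_s(v)+w,\,\rho v) \]
is equivariant, and its differential at $(x,0)$ is invertible. By the inverse function theorem with parameters~\cite[Lemma C.2.2]{Mae}, it is an open embedding near $(x,0)$. Since the compact group $G_x$ fixes that point, we may restrict $h$ to the product of an invariant neighborhood $U$ and an invariant open ball in $W$. Finally, identify the ball with $W$.
\end{proof}

\begin{theorem}[Purity]\label{thm:pure}
A topologically Fredholm map $f$ over $S$ is locally proper and pure over $S$. In the notation of Definition~\ref{dfn:fred}, we have $(\res_{G_x}\omega_f)|_U\simeq\bS^V\otimes\bS^{-W}$. If $f$ is smooth, the canonical map $\omega_f\otimes f^*(-)\to f^!(-)$ is an isomorphism.
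\end{theorem}
\begin{proof}
Open embeddings are pure, since $j^!=j^*$. Consider a projection $p\colon X\times V\to X$. By Lemma~\ref{lem:vector}, $\omega_p\simeq\bS^V$ and $\epsilon_p$ is an isomorphism. The source of $\gamma_p$ lies in the image of $(\Theta p)^*$, and the adjoint of $\gamma_p$ is the isomorphism $\Theta\epsilon_p$. The same lemma, applied to $\Theta p$, shows that $\gamma_p$ is an isomorphism. So $p$ is pure. Likewise $\omega_p\otimes p^*E\to p^!E$ is an isomorphism, as its adjoint is $\epsilon_p\otimes E$.

By \eqref{eq:cancel}, a zero section $e\colon X\to X\times W$ is pure, and $\omega_e\simeq\bS^{-W}$. Since $f|_U=\pr_Y\circ h\circ e$, all assertions hold for the $G_x$-map $f|_U$.

It remains to pass from $f|_U$ to $f$. Local properness is local on the source. By Lemma~\ref{lem:local}, $\omega_f$ restricts to $\omega_{f|_U}$ and is invertible, and the assertion about smooth maps follows. The sets $U^H$ attached to the points $x\in L^H$ cover $L^H$, and $H\subset G_x$ for these points. Hence $\Phi^H\omega_f$ is locally constant, and $\gamma_f$ is an isomorphism for $\Theta=\Phi^H$. For a basechange $S'\to S$, a point $x'$ above $x$ has $G_{x'}\subset G_x$. So Lemma~\ref{lem:local} applies to $\gamma_f$, with the group $G_x$ and the neighborhood $U\times_SS'$.
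\end{proof}

\begin{corollary}\label{cor:between}
Every map between smooth spaces over $B$ is pure over $B$. For a smooth map $a$, the functor $a^*$ has the left adjoint $a_\sharp=a_!(\omega_a\otimes-)$.
\end{corollary}
\begin{proof}
A map $X\to X'$ over $B$ is the composite of its graph, a closed embedding, and a basechange of $X\to B$. So it is locally proper, and \eqref{eq:cancel} applies. The second claim follows from $a^*\simeq\omega_a^{-1}\otimes a^!$.
\end{proof}

\subsection{Thom sheaves and linearization}

\begin{convention}
A \emph{Banach $G$-bundle} $L\to S$ is a Banach bundle, with norm-continuous transition functions and a continuous fiberwise linear $G$-action, that has a $G_s$-equivariant trivialization near each $s\in S$. In finite rank, such trivializations always exist by averaging. The total space is covered by invariant open subspaces $G\times_{G_s}(S_0\times L_s)$, with $S_0$ a small slice at $s$. It is therefore a $G$-space by Lemma~\ref{lem:spaces}.
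\end{convention}

\begin{construction}
Following~\cite[Construction 2.1.8]{Mae}, for a finite-rank $G$-bundle $v\colon V\to S$ and a linear Fredholm map $l\colon L\to Y$ of Banach $G$-bundles, put
\[ \Th(V)=0^*\omega_v,\qquad\Th(\ind(l))=0^*\omega_l, \]
where $0$ is the zero section. By Theorem~\ref{thm:pure}, these objects of $\SH^G(S)$ are invertible and commute with basechange. Lemma~\ref{lem:htpy} gives a canonical isomorphism $\omega_v\simeq v^*\Th(V)$. We write $\Th(V-W)$ for the object equipped with an isomorphism $\Th(V-W)\otimes\Th(W)\simeq\Th(V)$.
\end{construction}

\begin{remark}\label{rem:index}
Let $\iota\colon W\to Y$ be a linear map from a finite-rank $G$-bundle such that $p=l+\iota\colon L\oplus W\to Y$ is surjective, with kernel $V$. Then $[V]-[W]$ is the equivariant families index of $l$. The map $p$ is smooth, and basechange along the zero section of $Y$ gives $0^*\omega_p\simeq\Th(V)$. The inclusion $e\colon L\to L\oplus W$ is a section of a basechange of $W\to S$, so $0^*\omega_e\simeq\Th(W)^{-1}$. Since $l=pe$, we get $\Th(\ind(l))\simeq\Th(V-W)$, which justifies the notation.
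\end{remark}

\begin{corollary}[Atiyah duality]\label{cor:atiyah}
For a differentiable $G$-manifold $a\colon M\to\pt$, we have $a^!\simeq\Th(TM)\otimes a^*$.
\end{corollary}
\begin{proof}
The exponential map of an invariant metric shows that $a$ is smooth. It also identifies, over $M$, a neighborhood of the zero section of $TM$ with a neighborhood of the diagonal $\Delta$ in $M\times M$. By basechange, $\omega_a\simeq\Delta^*\omega_{\pr_1}\simeq\Th(TM)$.
\end{proof}

To linearize a Fredholm map, we use the rescaling that underlies the deformation to the normal cone. This deformation is a known way of computing dualizing objects; see~\cite{Zav}, which builds on an argument of Clausen and Scholze.

\begin{theorem}[Linearization]\label{thm:lin}
Let $L,Y$ be Banach $G$-bundles over $S$, let $N\subset L$ be open, and let $f\colon N\to Y$ be $C^1$ Fredholm. Regard $df\colon N\times_SL\to N\times_SY$ as a linear map over $N$. Then
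\[ \omega_f\simeq\Th(\ind(df))\qquad\text{in }\SH^G(N). \]
\end{theorem}
\begin{proof}
Put $B=N\times[0,1]$. On the open subspace $\{(x,t,v)\mid x+tv\in N\}$ of $B\times_SL$, define a map $\phi$ to $B\times_SY$ over $B$ by
\[ \phi_{x,t}(v)=\frac{f(x+tv)-f(x)}{t}\quad(t>0),\qquad\phi_{x,0}(v)=d_xf(v). \]
Near any point with $t=0$, it equals $\int_0^1d_{x+\lambda tv}f(v)\,d\lambda$, so it is continuous. Its differential in $v$ is $d_{x+tv}f$. Hence $\phi$ is $C^1$ Fredholm, and so pure, over $B$. The object $0^*\omega_\phi\in\SH^G(B)$ is lisse, so its restrictions to $t=0$ and $t=1$ are isomorphic by Lemma~\ref{lem:htpy}.

By purity, the restriction to $t=0$ is $\Th(\ind(df))$. At $t=1$, translation by $x$ in the source and by $f(x)$ in the target identifies $\phi$ with the basechange $N\times_SN\to N\times_SY$ of $f$. The zero section becomes the diagonal $\Delta$. So the restriction to $t=1$ is $\Delta^*\pr_2^*\omega_f=\omega_f$.
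\end{proof}

\subsection{From the counit to Bauer--Furuta}

\begin{construction}
Let $r\colon N\to S$ be a map, $Y$ a Banach $G$-bundle over $S$, and $f\colon N\to Y$ a locally proper map over $S$. A \emph{framing} of $f$ is an object $T\in\SH^G(S)$ together with an isomorphism $\tau\colon r^*T\to\omega_f$. Let $i\colon M\to N$ be the zero set of $f$, and suppose that $\pi=ri$ is proper. Define
\[ \BF(f,\tau)\colon T\longrightarrow\pi_*\pi^*T\xrightarrow{\ \tau\ }\pi_*i^*\omega_f\simeq0^*f_!\omega_f\xrightarrow{0^*\epsilon_f}\unit. \]
This is the local form of the Bauer--Furuta map, as in~\cite[\S2.2]{Mae}.
\end{construction}

\begin{lemma}\label{lem:formal}
This construction has the following properties.
\begin{enumerate}
\item It is unchanged if $N$ is replaced by an open neighborhood of $M$.
\item $\Theta\,\BF(f,\tau)\simeq\BF(\Theta f,\gamma_f\circ\Theta\tau)$ whenever $\gamma_f$ is an isomorphism.
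\item Suppose that $f$ is pure over $S\times[0,1]$, with proper zero set, and framed by an object pulled back from $S$. Then its restrictions to the two ends define homotopic maps.
\end{enumerate}
\end{lemma}
\begin{proof}
For an open neighborhood $j$ of $M$, the counit $\epsilon_{fj}$ is the composite of $j_!j^*\omega_f\to\omega_f$ and $\epsilon_f$. The first map is an isomorphism on $M$, which gives (1). Part (2) follows from the definition of $\gamma_f$, since $\Theta$ commutes with $\pi_*$ and with basechange isomorphisms. For (3), the map $\BF(f,\tau)$ is pulled back from $S$ by Lemma~\ref{lem:htpy}; now apply (2) at both ends.
\end{proof}

\begin{theorem}\label{thm:BF}
Let $r\colon L\to S$ and $q\colon Y\to S$ be Banach $G$-bundles, and let $f\colon L\to Y$ be proper and $C^1$ Fredholm. Define
\[ \BF_f=q_*\epsilon_f\colon r_*\omega_f\longrightarrow q_*\unit\simeq\unit. \]
\begin{enumerate}
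\item The counit $\tau\colon r^*r_*\omega_f\to\omega_f$ is a framing, and $\BF_f\simeq\BF(f,\tau)$.
\item $r_*\omega_f\simeq\Th(\ind(d_0f))$, where $d_0f$ is the differential along the zero section.
\item $\Theta\,\BF_f\simeq\BF_{\Theta f}$ for every $\Theta$. In particular, $\Phi^H\BF_f$ is the non-equivariant map $\BF_{f^H}$ of~\cite[Construction 2.1.1]{Mae}.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\omega_f$ is lisse, Lemma~\ref{lem:htpy} shows that $\tau$ is an isomorphism and that $r_*\omega_f\simeq0^*\omega_f$. So (2) follows from Theorem~\ref{thm:lin}. The natural map $q_*\to0^*$ is an isomorphism on $\unit$, and on $f_*\omega_f$ it is the restriction $r_*\omega_f\to\pi_*i^*\omega_f$. Its naturality for $\epsilon_f$ proves (1). As $(\Theta r)^*$ is fully faithful, the isomorphism $\gamma_f\circ\Theta\tau$ identifies $\Theta r_*\omega_f$ with $(\Theta r)_*\omega_{\Theta f}$. Thus (3) follows from (1) and Lemma~\ref{lem:formal}.
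\end{proof}

We obtain a stable map of the kind used in~\cite{Fur}, with no decomposition $f=l+c$ and no boundedness assumption.

\begin{corollary}
A proper $C^1$ Fredholm map $f$ between Banach representations of $G$ defines a map of genuine $G$-spectra $\bS^{\ker d_0f}\to\bS^{\cok d_0f}$. It is an isomorphism on geometric $H$-fixed points whenever $f^H$ is a homeomorphism.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:BF} for $S=\pt$ with Remark~\ref{rem:index}. The counit of a homeomorphism is an isomorphism.
\end{proof}

\subsection{Comparison to equivariant finite-dimensional approximations}

The sphere $G$-spectrum has many automorphisms, so a comparison up to an unspecified isomorphism would lose information. We therefore keep track of framings. We begin by placing \eqref{eq:classical} in $\SH^G(S)$.

\begin{construction}\label{const:PT}
For $a\colon X\to S$ smooth and $i\colon Z\to X$ closed, put $\unit_Z=i_*\unit$ and $[X|Z]=a_\sharp\unit_Z$. A map $[X|Z]\to E$ is the same as a class $\unit_Z\to a^*E$. So a map $g\colon X\to X'$ over $S$ with $g^{-1}(Z')\subset Z$ induces a map $[X|Z]\to[X'|Z']$, which represents the pullback of classes. If $X$ belongs to the site $\Sm^G_S$, the localization sequence identifies $[X|Z]$ with the suspension spectrum $[X]/[X-Z]$, with its evident functoriality. For a finite-rank bundle we have $[V|0]=\Th(V)$.

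Let $V,W$ be finite-rank $G$-bundles over $S$ and $N'\subset V$ an open subspace. Let $g\colon N'\to W$ be a map over $S$ whose zero set $Z$ is proper over $S$. Choose a fiberwise star-shaped subspace $D\subset V$, proper over $S$, that contains $Z$ and the zero section. For example, take the union of $[0,1]\cdot Z$ and the zero section. Define
\[ \PT(g)\colon[V|0]\xleftarrow{\sim}[V|D]\longrightarrow[V|Z]\xleftarrow{\sim}[N'|Z]\xrightarrow{\ g\ }[W|0]. \]
The next proof shows that the first arrow is invertible and that the choice of $D$ is immaterial.

Let $a\colon N'\to S$ and $w\colon W\to S$ be the projections. The isomorphism $\mu\colon\omega_g\otimes g^*\omega_w\to\omega_a$ reads $\omega_g\otimes a^*\Th(W)\simeq a^*\Th(V)$. It defines the \emph{standard framing} $\tau_g$ of $g$ by $\Th(V-W)$. By \eqref{eq:mu}, the standard framing commutes with basechange.
\end{construction}

\begin{proposition}\label{prop:finite}
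We have $\BF(g,\tau_g)\otimes\Th(W)\simeq\PT(g)$.
\end{proposition}
\begin{proof}
For $K=0,D,Z$, let $\pi_K\colon K\to S$ be the projection, which is proper. Then $[V|K]\simeq\pi_{K*}\pi_K^*\Th(V)$, and the arrows between these objects are restriction maps. They commute with the unit maps from $\Th(V)$. The units for $K=0$ and $K=D$ are isomorphisms by Lemma~\ref{lem:htpy}. So the first arrow in $\PT(g)$ is invertible, and the composite $\Th(V)\to[N'|Z]$ is the unit for $\pi_Z$.

It remains to identify the last arrow with $0^*\epsilon_g\otimes\Th(W)$, that is, with
\[ \delta\colon a_!(\omega_a\otimes\unit_Z)\simeq w_!(g_!\omega_g\otimes\omega_w\otimes\unit_0)\xrightarrow{\epsilon_g}w_!(\omega_w\otimes\unit_0). \]
Here we used $\mu$, the equality $\unit_Z=g^*\unit_0$ and the projection formula. A class $u\colon\unit_0\to w^*E$ corresponds to the map $(\epsilon_w\otimes E)\circ w_!(\omega_w\otimes u)$. Since $\epsilon_g$ and $u$ act on different tensor factors, the composite of this map with $\delta$ is obtained by applying $u$, then $\epsilon_g$, then $\epsilon_w$. By the definition of $\mu$, this is $(\epsilon_a\otimes E)\circ a_!(\omega_a\otimes g^*u)$, which corresponds to the class $g^*u$. So $\delta$ represents the pullback of classes, as required.
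\end{proof}

\begin{construction}\label{const:theta}
Let $f=l+c\colon L\to Y$ be a map of Banach $G$-bundles over $S$, where $l$ is linear Fredholm and $c$ is $C^1$ with compact differentials. Let $W\subset Y$ be a finite-rank subbundle with $W+\im(l)=Y$, and let $P\colon Y\to W$ be a linear projection. Put $V=l^{-1}(W)$ and $Y'=\ker P$. We define a framing $\theta_f$ of $f$ by $\Th(V-W)$. We shall use the following consequence of Lemma~\ref{lem:htpy}:
\begin{equation}\label{eq:rigid}
\parbox{0.82\textwidth}{if the source of a pure map is contractible over $S$, then framings correspond bijectively, up to homotopy, to their restrictions along any section.}
\end{equation}

The map $1-P\colon Y\to Y'$ is smooth, being a basechange of $W\to S$. The map $(1-P)l\colon L\to Y'$ is a linear surjection with kernel $V$, and it is smooth too. Indeed, trivialize $L$ equivariantly near $s$ and choose a $G_s$-equivariant projection $\rho\colon L_s\to V_s$. Then $((1-P)l,\rho)\colon L\to Y'\times V_s$ is an isomorphism over $s$, hence over a neighborhood of $s$.

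By Corollary~\ref{cor:between}, $l$ is pure over $Y'$. Its basechange along the zero section of $Y'$ is $l_V\colon V\to W$, so $\omega_l|_V\simeq\omega_{l_V}$. By \eqref{eq:rigid}, the standard framing of $l_V$ extends uniquely to a framing $\theta_l$ of $l$. This in turn extends uniquely to the $C^1$ Fredholm family $l+\sigma c$, $\sigma\in[0,1]$. Let $\theta_f$ be its value at $\sigma=1$.
\end{construction}

\begin{theorem}[Finite-dimensional approximation]\label{thm:approx}
Let $S$ be any $G$-space, and let $f,W,P,V$ be as in Construction~\ref{const:theta}. Put $f_t=f-t(1-P)c$. Suppose that $N\subset L$ is an open subspace containing the zero set of $f$ such that
\[ \{(x,t)\in N\times[0,1]\mid f_t(x)=0\} \]
is proper over $S$. Let $g=Pf\colon N\cap V\to W$. Then
\[ \BF(f,\theta_f)\otimes\Th(W)\simeq\PT(g)\colon\ \Th(V)\longrightarrow\Th(W)\qquad\text{in }\SH^G(S). \]
If $f$ is proper, the left-hand side is $\BF_f\otimes\Th(W)$, where $r_*\omega_f$ is identified with $\Th(V-W)$ by $\theta_f$.
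\end{theorem}
\begin{proof}
Consider the $C^1$ Fredholm map over $S\times[0,1]^2$ given by
\[ F_{\sigma,t}=l+\sigma\bigl(c-t(1-P)c\bigr). \]
By \eqref{eq:rigid}, it has a unique framing $\tau$ by the pullback of $\Th(V-W)$ with $\tau_{0,0}=\theta_l$. We follow $\tau$ along the four edges of the square.

On the edge $t=0$, the definition of $\theta_f$ gives $\tau_{1,0}=\theta_f$. On the edge $\sigma=0$, the family is constant, so $\tau_{0,1}=\theta_l$.

On the edge $t=1$, we have $(1-P)F_{\sigma,1}=(1-P)l$. So this family is a map between smooth spaces over $Y'\times[0,1]$, and it is pure over that space. Its basechange along the zero section of $Y'$ is the family $g_\sigma=l+\sigma Pc\colon V\to W$. Hence $\tau$ induces a framing of the family $g_\sigma$. This framing is standard at $\sigma=0$ by the definition of $\theta_l$, so it is standard for all $\sigma$ by \eqref{eq:rigid}.

Now restrict to $N$. We have $F_{1,1}=f_1$ and $g_1|_{N\cap V}=g$. The maps $f_1|_N$ and $g$ have the same zero set, which is proper over $S$. The zero section of $Y$ factors through $W$, and by the definition of $\gamma$, the restriction of $\epsilon_{f_1|_N}$ to $W$ is $\epsilon_g\circ g_!\gamma$. Therefore
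\[ \BF(f_1|_N,\tau_{1,1})\simeq\BF(g,\tau_g). \]

On the edge $\sigma=1$, we have $F_{1,t}=f_t$. The zero set of this family in $N\times[0,1]$ is proper over $S$, hence over $S\times[0,1]$. Parts (1) and (3) of Lemma~\ref{lem:formal} give
\[ \BF(f,\theta_f)\simeq\BF(f|_N,\theta_f)\simeq\BF(f_1|_N,\tau_{1,1}). \]
We conclude by Proposition~\ref{prop:finite}. The last assertion is Theorem~\ref{thm:BF}(1).
\end{proof}

\begin{remark}
In~\cite[Theorem 2.3.1]{Mae}, $G=1$, $S=\pt$, and $N\cap(Pf)^{-1}(0)$ is assumed to be compact. Since $Pf_t=Pf$, that assumption implies ours.
\end{remark}

We finally check our hypothesis in the setting of~\cite[\S2]{BF}, by the compactness argument used there.

\begin{corollary}\label{cor:classical}
Let $S$ be compact, and let $L$ and $Y=S\times\mathcal H$ be Hilbert $G$-bundles with invariant metrics, where $\mathcal H$ is a Hilbert representation. Let $f=l+c$, with $l$ linear Fredholm and $c$ a $C^1$ map taking bounded sets to relatively compact sets. Assume that preimages of bounded sets under $f$ are bounded. Then $f$ is proper, and Theorem~\ref{thm:approx} applies to a large open disk bundle $N$ and to every sufficiently large subrepresentation $W\subset\mathcal H$ with its orthogonal projection.

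If $S$ is a closed $G$-manifold or a finite $G$-CW complex, then $\BF_f$ is thereby the equivariant stable cohomotopy class of
\[ Pf\colon(\overline N\cap V,\ \partial N\cap V)\longrightarrow(W,\ W-0), \]
which is the Bauer--Furuta invariant.
\end{corollary}
\begin{proof}
The differentials of a compact $C^1$ map are compact. Choose $N$ so that $\|f\|\ge1$ outside $N$, and let $C\subset\mathcal H$ be a compact set containing the values of $c$ on $\overline N$. By the Peter--Weyl theorem, the union of the subrepresentations is dense in $\mathcal H$. As $C$ and $S$ are compact, every sufficiently large $W$ satisfies $\|(1-P)y\|<1$ for $y\in C$, and $W+\im(l)=Y$. Then $f_t$ has no zero on $\partial N$.

Since $(1-P)l$ is a linear surjection with finite-rank kernel over a compact base, a closed bounded subset of $L$ is compact as soon as its image under $(1-P)l$ is relatively compact. At a zero of $f_t$ in $\overline N$, the value of $(1-P)l$ lies in $[-1,0]\cdot(1-P)C$. So the zero set in $N\times[0,1]$ is compact. The same criterion shows that preimages of compact sets under $f$ are compact. As $Y$ is compactly generated, $f$ is proper.

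In the last case, $b\colon S\to\pt$ belongs to $\Sm^G_\pt$. The bundle $V$ is a summand of a trivial bundle~\cite{Seg}, so it belongs to $\Sm^G_S$. By Proposition~\ref{prop:point}, $b_\sharp\Th(V)=[V]/[V-0]$ is the suspension $G$-spectrum of the Thom space of $V$. Taking $D=\overline N\cap V$ in Construction~\ref{const:PT}, we see that the adjoint $b_\sharp\Th(V)\to\bS^W$ of $\PT(g)$ is induced by the displayed map of pairs.
\end{proof}

Over a noncompact base, $\BF_f$ is defined whether or not a global $W$ exists. By Theorem~\ref{thm:BF}(3), it restricts to the classical invariant over every compact piece to which the corollary applies.

\section{Genuine equivariant six functors}\label{sec:6ff}

\subsection{Locally proper maps of $G$-spaces}

\begin{definition}\label{dfn:space}
A \emph{$G$-space} is a Hausdorff space with a continuous $G$-action in which every point $x$ has an invariant open neighborhood with a $G$-map to $G/G_x$ sending $x$ to the base point. These form a category $\Top^G$.
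\end{definition}

The condition holds for completely regular spaces by the slice theorem~\cite[II.5.4]{Bre}. For finite $G$ it holds for all Hausdorff spaces, by separating the points of an orbit.

\begin{lemma}\label{lem:spaces}
$G$-spaces are closed under invariant subspaces and finite limits, under restriction to subgroups, and under induction from subgroups. Every locally proper map in $\Top^G$ factors in $\Top^G$ as an open embedding followed by a proper map.
\end{lemma}
\begin{proof}
Subspaces and induction are clear. For products and restriction, apply the slice theorem to the manifolds $G/G_x\times G/G_y$ and $G/G_x$.

For $f\colon Y\to X$ locally proper, let $\overline Y=Y\sqcup X$ be the fiberwise one-point compactification~\cite[Lemma B.1.2]{Mae}. It is Hausdorff and proper over $X$. A basis consists of the open subsets of $Y$ and the sets
\[ B(O,C)=(f^{-1}(O)-C)\sqcup O, \]
with $O\subset X$ open and $C\subset f^{-1}(O)$ proper over $O$. Each element of $G$ acts by a homeomorphism, so it suffices to check continuity of the action at $(1,x)$ for $x\in X$. Given $B(O,C)\ni x$, choose a compact neighborhood $A$ of $1$ and an open $O'\ni x$ with $AO'\subset O$. The space
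\[ \{(a,y)\in A\times f^{-1}(O')\mid ay\in C\}\cong(A\times O')\times_OC \]
is proper over $O'$, and hence so is its image $C'\subset f^{-1}(O')$. We have $A\cdot B(O',C')\subset B(O,C)$, which proves continuity. Slices exist at the points of $Y$ because $Y$ is open, and at the points of $X$ by composing with $\overline Y\to X$.
\end{proof}

\subsection{Genuine sheaves}

\begin{definition}
Let $\Sm^G_X\subset\Top^G_{/X}$ be the full subcategory of retracts over $X$ of invariant open subspaces of $X\times V$, where $V$ ranges over the representations. Equip it with the topology of invariant open covers. Let $\HH^G(X)\subset\Sh(\Sm^G_X)$ consist of the sheaves of spectra $F$ such that $F(U)\to F(U\times\RR)$ is an isomorphism for all $U$. Write $[U]\in\HH^G(X)$ for the localization of $\Sigma^\infty_+U$.
\end{definition}

The maps $U\to X$ in these sites are open. They include open embeddings and are stable under basechange and composition. The site $\Sm^G_X$ contains $X\times M$ for each closed $G$-manifold $M$, by equivariant embeddings and tubular neighborhoods~\cite[Ch.~VI]{Bre}. Basechange of sites gives a functor $\HH^G\colon(\Top^G)^\op\to\CAlg(\PrL)$, with $[U]\otimes[U']=[U\times_XU']$.

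For $U\in\Sm^G_X$, let $F_U\in\Sh(U/G)$ be the restriction of a sheaf $F$ to the invariant open subspaces of $U$.

\begin{lemma}\label{lem:small}
The functors $F\mapsto F_U$ are jointly conservative and commute with sheafification, colimits and tensor products. The subcategory $\HH^G(X)\subset\Sh(\Sm^G_X)$ is closed under colimits.
\end{lemma}
\begin{proof}
Joint conservativity is clear. Restriction of presheaves preserves colimits, tensor products and sheaves. It takes the inclusion of a covering sieve to a locally surjective monomorphism of presheaves of sets, because open covers pull back along every morphism of the site. So it preserves local equivalences, which proves the first claim.

On an open set $(O/G)\times I$, with $I$ an open interval, the map $\pr^*F_U\to F_{U\times\RR}$ is $F(O)\to F(O\times I)$ by Proposition~\ref{prop:noneq}(2). These sets form a basis closed under intersections. Hence $F\in\HH^G(X)$ if and only if $\pr^*F_U\to F_{U\times\RR}$ is an isomorphism for all $U$. This condition is preserved by colimits.
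\end{proof}

\begin{construction}\label{const:SH}
Put $\bS^V=[V]/[V-0]\in\HH^G(\pt)$, and use the same symbol for its pullbacks. By descent and homotopy invariance, $\bS^V\simeq[V^+]/[\infty]$, where $V^+$ is the one-point compactification. Define
\[ \SH^G(X)=\HH^G(X)\bigl[(\bS^V)^{-1}\text{ for all }V\bigr]\simeq\HH^G(X)\otimes_{\HH^G(\pt)}\SH^G(\pt). \]
This is again a functor to $\CAlg(\PrL)$. The objects $\bS^{-V}\otimes[U]$ generate $\SH^G(X)$ under colimits and shifts.

For $p\colon U\to X$ in $\Sm^G_X$, the functor $p^*$ on $\HH^G$ is restriction along $\Sm^G_U\to\Sm^G_X$. So it has a left adjoint $p_\sharp$ with $p_\sharp[U']=[U']$. Basechange and the projection formula for $p_\sharp$ hold on generators, hence always. In particular the adjunction is $\HH^G(\pt)$-linear, so it passes to $\SH^G$ with the same properties.

Let $K\subset G$ be a subgroup. Every representation of $K$ is a summand of a restricted representation of $G$~\cite[Ch.~0]{Bre}. Hence induction gives natural equivalences $\Sm^K_X\simeq\Sm^G_{G\times_KX}$ and $\SH^K(X)\simeq\SH^G(G\times_KX)$. For a $G$-space $X$, they identify the restriction functor $\res_K\colon\SH^G(X)\to\SH^K(X)$ with $p^*$, for $p\colon G/K\times X\to X$. Passing to right adjoints in the two formulas for $p_\sharp$, we see that $\res_K$ commutes with all $f_*$ and with $\iHom$.
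\end{construction}

The next proposition is the analogue, for our site, of the identification of genuine sheaves on $BG$ in~\cite[Part II]{Cno}.

\begin{proposition}\label{prop:point}
There is a symmetric monoidal equivalence $\SH^G(\pt)\simeq\Sp^G$ taking $[U]$ to $\Sigma^\infty_+U$.
\end{proposition}
\begin{proof}
Let $\An^G$ be the category of presheaves on the orbit category. Objects of $\Sm^G_\pt$ are retracts of $G$-manifolds, so they have $G$-CW homotopy types. Let $\mathcal E\subset\An^G$ be the full subcategory they span. Since $\Sm^G_\pt$ is closed under products with $[0,1]$, its localization at the homotopy equivalences is $\mathcal E$~\cite[Proposition 1.3.4.7]{HA}. So homotopy invariant presheaves are presheaves on $\mathcal E$.

The functor $\Sm^G_\pt\to\An^G$ preserves finite products and takes open covers to colimits, by~\cite[Theorem A.3.1]{HA} on each fixed point set. It induces a symmetric monoidal functor $\HH^G(\pt)\to\An^G\otimes\Sp$. Its right adjoint is right Kan extension from the orbits to $\mathcal E$. That functor is fully faithful, and it is also right adjoint to restriction to the orbits. To get an equivalence, it thus suffices to show that $F\in\HH^G(\pt)$ is zero if it vanishes on orbits.

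Let $U$ be open in a representation. The stalks of $F_U$ vanish, since tubular neighborhoods form a basis of invariant neighborhoods of each orbit. Invariant polynomials embed $U/G$ in a euclidean space, so it is metrizable of finite covering dimension, and hence hypercomplete~\cite[7.2.3.6, 7.2.1.12]{HTT}. So $F_U=0$, and $F=0$ by passing to retracts. Now invert the representation spheres and apply Proposition~\ref{prop:inv}.
\end{proof}

\subsection{Geometric fixed points}

Write $i_U\colon U^G\to U/G$ for the closed embedding of the fixed points. Let $\mathcal N(X)\subset\HH^G(X)$ consist of the $F$ such that $F(U)=0$ whenever $U^G=\varnothing$. For such an $F$, the sheaf $F_X$ is supported on $X^G$.

\begin{lemma}\label{lem:N}
The functor $\rho\colon\mathcal N(X)\to\Sh(X^G)$, $F\mapsto i_X^*F_X$, is an equivalence.
\end{lemma}
\begin{proof}
We first show that $\rho$ is conservative. Suppose that $\rho F=0$, so that $F_X=0$. An invariant open $U\subset X\times V$ is covered by $U-U^G$ and by sets $O\times B$, where $O\subset X$ and $B\subset V$ are invariant and open and $B$ is convex. A finite intersection of these sets either has no fixed points or is again of the form $O\times B$. A nonempty $B$ contains a fixed point by averaging, so it is equivariantly contractible, and $F(O\times B)\simeq F(O)=0$. By descent $F(U)=0$, and hence $F=0$.

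It remains to find a fully faithful left adjoint of $\rho$. The functor $F\mapsto F_X$ on $\Sh(\Sm^G_X)$ has a left adjoint $\lambda$, where $\lambda A$ is the sheafification of $(p\colon U\to X)\mapsto A(p(U)/G)$. By Lemma~\ref{lem:small}, $(\lambda A)_U\simeq(p/G)^*A$.

Let $Q$ be the subterminal sheaf formed by the objects without fixed points, and let $\widetilde Q$ be the cofiber of $\Sigma^\infty_+Q\to\unit$ in $\Sh(\Sm^G_X)$. By Lemma~\ref{lem:small}, $(\widetilde Q\otimes F)_U\simeq i_{U*}i_U^*F_U$. Moreover, $\Sigma^\infty_+Q\otimes F$ is built by colimits and shifts from objects without fixed points. So $\widetilde Q\otimes-$ is the reflection onto the sheaves that vanish on such objects.

For $A\in\Sh(X^G)$, the sheaf $\widetilde Q\otimes\lambda i_{X*}A$ therefore takes the value $\Gamma(U^G;(p^G)^*A)$ on $p\colon U\to X$. It is homotopy invariant by Proposition~\ref{prop:noneq}(2), so it defines a left adjoint of $\rho$. Taking $U$ open in $X$ shows that the unit is an isomorphism.
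\end{proof}

\begin{construction}
For $G=1$, the lemma says that the inclusion of the open subspaces into $\Sm^1_X$ induces an equivalence $\Sh(X)\simeq\HH^1(X)=\SH^1(X)$. This equivalence is natural and symmetric monoidal.

For $H\subset G$, the functor $\Sm^G_X\to\Sm^1_{X^H}$, $U\mapsto U^H$, preserves finite products, open covers and the projections $U\times\RR\to U$. The induced functor $\HH^G(X)\to\Sh(X^H)$ takes $\bS^V$ to the invertible object $\Sigma^{\dim V^H}\unit$. We obtain a natural symmetric monoidal left adjoint
\[ \Phi^H\colon\SH^G(X)\longrightarrow\Sh(X^H). \]
It factors through $\res_K$ whenever $H\subset K$. It commutes with $p_\sharp$ for $p\in\Sm^G_X$, as one checks on generators.
\end{construction}

\begin{proposition}\label{prop:geo}
The functor $\Phi^G$ has a fully faithful right adjoint $\Xi$, and its kernel is the localizing ideal generated by the objects $[G/H\times X]$ with $H\ne G$. The functors $\Phi^H$, for $H\subset G$, are jointly conservative.
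\end{proposition}
\begin{proof}
The right adjoint of $\HH^G(X)\to\HH^1(X^G)$ sends $A$ to $U\mapsto A(U^G)$. It lands in $\mathcal N(X)$ and is a section of $\rho$, so it is an equivalence onto $\mathcal N(X)$. Thus $\Sh(X^G)$ is the quotient of $\HH^G(X)$ by the localizing subcategory generated by the $[U]$ with $U^G=\varnothing$. This subcategory is an ideal and contains the objects $[G/H\times X]$ with $H\ne G$.

Conversely, by the existence of slices, such a $U$ is covered by open subspaces $U'$ that map to some $G/H$ with $H\ne G$. Their finite intersections have the same property, and each such $U'$ is a retract of $G/H\times U'$ over $X$. So the ideal is generated by the objects $[G/H\times X]$. Killing objects and inverting objects in $\CAlg(\PrL)$ commute with each other, by their universal properties, and the spheres are already invertible in $\Sh(X^G)$. This proves the first claim.

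For the second, use induction on $(\dim G,|\pi_0G|)$. If $\Phi^HE=0$ for all $H$, then $\res_HE=0$ for all $H\ne G$. By adjunction, $E$ is right orthogonal to every $[G/H\times X]\otimes E'$, and hence to $\ker\Phi^G$. Since $E\in\ker\Phi^G$, we get $E=0$.
\end{proof}

\subsection{Proper pushforward and shriek functors}

\begin{proposition}\label{prop:proper}
Let $f\colon Y\to X$ be proper. Then $f_*\colon\SH^G(Y)\to\SH^G(X)$ preserves colimits, and the exchange map $\Phi^Hf_*\to f^H_*\Phi^H$ is an isomorphism for every $H$.
\end{proposition}
\begin{proof}
For $U\in\Sm^G_X$, the sheaf $(f_*F)_U$ is the pushforward of $F_{U\times_XY}$ along the proper map $(U\times_XY)/G\to U/G$. This passage to orbit spaces is taken from~\cite[Proposition 3.2.4]{Mae}. By Lemma~\ref{lem:small} and Proposition~\ref{prop:noneq}(1), $f_*$ preserves colimits on $\HH^G$.

Apply this to $\bar p\colon X\times V^+\to X$. The functor $\iHom(\bS^V,-)$ on $\HH^G(X)$ is the fiber of $\bar p_*\bar p^*\to\id$, so it preserves colimits. The cyclic permutation of $(\bS^V)^{\otimes3}$ is homotopic to the identity, because $SO(3)$ is connected. By Proposition~\ref{prop:inv}, $\SH^G(X)$ is therefore a limit of copies of $\HH^G(X)$ along colimit-preserving functors. So the projections $\Omega^\infty(\bS^V\otimes-)$ preserve colimits and are jointly conservative. They commute with $f_*$, since their left adjoints commute with $f^*$. This proves the first claim.

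For the second claim we may assume $H=G$, since $\res_H$ commutes with $f_*$. The fiber of $E\to\Xi\Phi^GE$ lies in $\ker\Phi^G$, so it suffices to treat the image of $\Xi$ and the kernel of $\Phi^G$. Passing to right adjoints gives $f_*\Xi\simeq\Xi f^G_*$. Together with $\Phi^G\Xi\simeq\id$, this shows that the exchange map is an isomorphism on the image of $\Xi$.

On the kernel, we must show that $\Phi^Gf_*$ vanishes. By the first claim and Proposition~\ref{prop:geo}, it suffices to consider $E=[G/K\times Y]\otimes E'$ with $K\ne G$. Choose a representation with a vector whose stabilizer is $K$~\cite[Ch.~0]{Bre}, and remove its trivial summand. This gives $V$ with $V^G=0$ and $V^K\ne0$. Let $a_V\colon\unit\simeq[V]\to\bS^V$ be the Euler class. There is a $G$-map $G/K\to V-0$, so $a_V\otimes E$ is null. Since $\bS^V$ is invertible, $a_V\otimes f_*E\simeq f_*(a_V\otimes E)$ is null as well. But $\Phi^Ga_V$ is an isomorphism. Hence $\Phi^Gf_*E=0$.
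\end{proof}

\begin{theorem}\label{thm:6ff}
The functor $\SH^G$ is biadjointable, and so it extends to a six-functor formalism on $\Top^G$ with shriek functors along all locally proper maps. Moreover:
\begin{enumerate}
\item $\SH^G(G/K)\simeq\Sp^K$ and $\SH^1\simeq\Sh$.
\item The functors $\Phi^H$ and $\res_K$, and pullback along a change of base $S'\to S$, are morphisms of six-functor formalisms. The functors $\Phi^H$ are jointly conservative.
\item For a closed embedding $i$ with open complement $j$, the functor $i_*$ is fully faithful and $j_!j^*\to\id\to i_*i^*$ is a fiber sequence.
\end{enumerate}
\end{theorem}
\begin{proof}
We verify Definition~\ref{dfn:biadj}. Condition (a) is part of Construction~\ref{const:SH}, and proper pushforwards preserve colimits by Proposition~\ref{prop:proper}. For $p$ proper and $j$ an open embedding, consider the exchange maps
\[ g^*p_*\to p'_*g'^*,\qquad p_*A\otimes B\to p_*(A\otimes p^*B),\qquad j_\sharp p'_*\to p_*j'_\sharp. \]
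They are built from the units and counits of $p^*\dashv p_*$ and $j_\sharp\dashv j^*$. The functor $X\mapsto X^H$ preserves cartesian squares, open embeddings and proper maps, and $\Phi^H$ commutes with both adjunctions. So $\Phi^H$ carries each exchange map to its counterpart for the fixed point spaces. That counterpart is an isomorphism by Proposition~\ref{prop:noneq}(1). By joint conservativity, the three maps are isomorphisms. The same argument proves (3).

Lemma~\ref{lem:spaces} and Theorem~\ref{thm:CLL} now give the formalism. They also give (2), since all three operations commute with $j_\sharp$ and $p_*$. Part (1) follows from Construction~\ref{const:SH}, Proposition~\ref{prop:point} and Lemma~\ref{lem:N}.
\end{proof}

\begin{remark}
The proper projection formula fails before the spheres are inverted. Let $G$ be finite and nontrivial, $p\colon G\to\pt$, and $E=\Sigma^\infty_+G$. Evaluation at $\pt$ is symmetric monoidal, so $p_*\unit\otimes E$ vanishes at $\pt$. On the other hand, $(p_*p^*E)(\pt)=E(G)\ne0$. This example also contradicts the second assertion of~\cite[Proposition 3.2.4]{Mae}, which is used there to define $f^!$. Proposition~\ref{prop:proper} takes the place of that step.
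\end{remark}

\subsection{Locality, homotopy and duality}\label{ssec:tools}

\begin{lemma}\label{lem:local}
For $f$ locally proper, the exchange map $\res_Kf^!\to f^!\res_K$ is an isomorphism.

Suppose that each $x\in X$ is given a subgroup $K_x\supset G_x$ and a $K_x$-invariant open neighborhood $U_x$. Then a map in $\SH^G(X)$ is an isomorphism, or an object is invertible, as soon as this holds after restriction to every $\SH^{K_x}(U_x)$.
\end{lemma}
\begin{proof}
Let $X$ be the target of $f$, let $p\colon G/K\times X\to X$ be the projection, and let $p',f'$ be the basechanges. The exchange map is $p'^*f^!\to f'^!p^*$. On left adjoints, it corresponds to $p_\sharp f'_!\to f_!p'_\sharp$. The functor $\Phi^H$ carries the latter to its counterpart for $p^H$ and $f^H$. This is an isomorphism by Proposition~\ref{prop:noneq}(3), since $(G/K)^H$ is a manifold. Joint conservativity gives the first claim.

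For $x\in X^H$ we have $H\subset K_x$, and the sets $U_x^H$ cover $X^H$. So the claim about maps also follows from joint conservativity. For an object $E$, apply it to the evaluation $E\otimes\iHom(E,\unit)\to\unit$, using that restriction to subgroups and to open subspaces commutes with $\iHom$.
\end{proof}

Call $r\colon X\to S$ \emph{contractible} if it has a section $s$ such that $sr$ is $G$-homotopic to $\id_X$ over $S$.

\begin{lemma}\label{lem:htpy}
If $r$ is contractible, then $r^*$ is fully faithful and its image contains all lisse objects. On this image, $r_*\simeq s^*$ for every section $s$.
\end{lemma}
\begin{proof}
First let $r$ be a projection $S\times[0,1]\to S$. It is proper, so its unit and counit commute with every $\Phi^H$. The first two claims then follow from Proposition~\ref{prop:noneq}(2).

For general $r$, this case shows that homotopic self-maps of $X$ over $S$ induce the same endomorphism of $r_*r^*E$. So restriction along $s$ is inverse to the unit $E\to r_*r^*E$. If $A$ is lisse, then so is its pullback to $X\times[0,1]$ along the homotopy. Its restrictions to the two ends are thus isomorphic, that is, $A\simeq r^*s^*A$. The last claim follows from $r_*r^*\simeq\id\simeq s^*r^*$.
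\end{proof}

\begin{lemma}\label{lem:vector}
Let $p\colon X\times V\to X$ be the projection, with $V$ a representation. Then $p^!\simeq p^*(\bS^V\otimes-)$. A map $p^*A\to p^!E$ is an isomorphism if and only if its adjoint $p_!p^*A\to E$ is one.
\end{lemma}
\begin{proof}
Let $\bar p\colon X\times V^+\to X$. By the localization sequence, $p_!p^*E$ is the fiber of the restriction at infinity $\bar p_*\bar p^*E\to E$. So $p_!p^*\simeq\iHom(\bS^V,-)$ is an equivalence.

The functor $p^*$ is fully faithful, with left adjoint $p_\sharp$, so its image is the right orthogonal of $\ker p_\sharp$. If $p_\sharp B=0$, then
\[ \Phi^Hp_!B\simeq p^H_!\Phi^HB\simeq\Sigma^{-\dim V^H}p^H_\sharp\Phi^HB=0 \]
for every $H$, by Proposition~\ref{prop:noneq}(3). Hence $p_!B=0$, and there are no nonzero maps $B\to p^!E$. So $p^!$ takes values in the image of $p^*$. The restriction of $p_!$ to this image is an equivalence onto $\SH^G(X)$, and its right adjoint $p^!$ is its inverse. Both claims follow.
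\end{proof}

\appendix
\section{Recollection: sheaves and six-functor formalisms}\label{sec:app}

\subsection{Categorical constructions}

Let $\mathcal C$ be $\Top^G$ or one of its slices. The case $G=1$ is that of Hausdorff spaces. Open embeddings and proper maps in $\mathcal C$ are stable under composition and basechange, and are left cancellable.

\begin{definition}\label{dfn:biadj}
A functor $\mathcal C^\op\to\CAlg(\PrL)$ is \emph{biadjointable} if the following hold.
\begin{enumerate}
\item[(a)] For an open embedding $j$, the functor $j^*$ has a left adjoint $j_\sharp$ satisfying basechange and the projection formula.
\item[(b)] For a proper map $p$, the functor $p_*$ preserves colimits and satisfies basechange and the projection formula.
\item[(c)] In a cartesian square formed from such $j$ and $p$, the map $j_\sharp p'_*\to p_*j'_\sharp$ is an isomorphism.
\end{enumerate}
\end{definition}

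\begin{theorem}[{\cite[Proposition A.5.10]{Man}, \cite[Theorems A and B]{CLL}}]\label{thm:CLL}
Suppose that each locally proper map in $\mathcal C$ has the form $pj$. Then a biadjointable functor extends canonically to a six-functor formalism with $(pj)_!\simeq p_*j_\sharp$. A natural transformation of biadjointable functors whose exchange maps for $j_\sharp$ and $p_*$ are isomorphisms extends canonically to a morphism of six-functor formalisms. In particular, it commutes with $f_!$, compatibly with composition, basechange and the projection formula.
\end{theorem}

\begin{proposition}[{\cite[\S2]{Rob}, \cite[\S6.1]{Hoy}, \cite[Appendix C]{GM}}]\label{prop:inv}
For $\mathcal D\in\CAlg(\PrL)$ and a set $\mathcal T$ of objects, there is an initial commutative $\mathcal D$-algebra $\mathcal D[\mathcal T^{-1}]$ in which they become invertible, and it commutes with extension of scalars. Let $\Omega^\infty\colon\mathcal D[\mathcal T^{-1}]\to\mathcal D$ be the right adjoint of the structure functor. Suppose that the cyclic permutation of $T^{\otimes3}$ is homotopic to the identity for each $T\in\mathcal T$. Then $\mathcal D[\mathcal T^{-1}]$ is a cofiltered limit of copies of $\mathcal D$ along functors $\iHom(T,-)$, with projections $\Omega^\infty(T\otimes-)$, where $T$ ranges over finite tensor products of members of $\mathcal T$.

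Inverting the representation spheres in $\An^G\otimes\Sp$ gives the category $\Sp^G$ of genuine $G$-spectra.
\end{proposition}

\subsection{Non-equivariant sheaves}

The following facts are in~\cite[Appendix B]{Mae}, which extends~\cite{Vol} beyond locally compact spaces. The final exchange isomorphism is a formal consequence of cohomological smoothness~\cite[\S4.5]{HM}.

\begin{proposition}\label{prop:noneq}
The following hold for Hausdorff spaces.
\begin{enumerate}
\item The functor $\Sh$ is biadjointable. For a closed embedding $i$ with open complement $j$, the functor $i_*$ is fully faithful and $j_!j^*\to\id\to i_*i^*$ is a fiber sequence.
\item Pullback along $X\times[0,1]\to X$ and along $X\times\RR^n\to X$ is fully faithful. Every locally constant sheaf on $X\times[0,1]$ is pulled back from $X$.
\item For a manifold $M$, the projection $p\colon M\times X\to X$ is cohomologically smooth. If $M=\RR^n$, then $p_\sharp\simeq\Sigma^np_!$. For a locally proper map $f$ to $X$, the exchange map $p'^*f^!\to f'^!p^*$ is an isomorphism.
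\end{enumerate}
\end{proposition}

\end{document}
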